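# A short proof of the Garner–Power theorem on monads, theories and absolute tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner and Power proved that the equivalence between finitary monads and Lawvere theories over a locally finitely presentable category is given by free completion under absolute tensors, for categories enriched in lex profunctors. We give an elementary proof. Such an enriched category is an ordinary category covered by finite-limit-preserving functors. Its tensors are ordinary weighted colimits, and its free completion is the same ordinary category with the cover enlarged to a sieve. The proof uses only the Yoneda lemma and textbook facts about locally finitely presentable categories.

## 1. Introduction

**Known results.** The equivalence between finitary monads on $\mathbf{Set}$ and Lawvere theories goes back to Linton [Li]. Nishizawa and Power [NP] extended it, compatibly with semantics, to any locally finitely presentable (lfp) base. Other proofs and generalisations appear in [LP, LR, BMW, BG]. Particularly direct approaches use monads in profunctors [LW] or relative monads [AM1].

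Garner [G] showed that, over $\mathbf{Set}$, the passage from a monad to its theory is a free completion under absolute tensors. Garner and Power [GP, Theorem 8.1] proved this over every lfp base. Theirs is the simplest proof of the full statement that I know. It uses the Gordon–Power theory of closed representations [GoP], a version of Street's theorem on absolute colimits [S] for right-closed bicategories, and a classification of adjoint lex profunctors. Arkor and McDermott [AM2] have since developed a general theory of free cocompletions over bicategories, which we shall not need.

**What is new.** The theorem is Garner and Power's. The proof here avoids all of those tools, by making two changes.

1. We equip an ordinary category with a covering family of functors that need not be a sieve. This describes *every* enriched category, complete or not. A one-object enriched category is then already a Lawvere theory, and the universal property of its completion reduces to an equality of functor categories.
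2. We compute tensors in this ordinary category. One hom-functor then detects the absolute weights, so adjoint 1-cells never appear.

The constructions $\Gamma$ and $|\mathcal C|$ below, and the notion of sieve, are from [GP], where $|\mathcal C|$ is written $\int\mathcal C$. The retract argument in Lemma 3 is the classical one for Cauchy completions (see [BD, S]). Lemma 5 is known (compare [LW] and [GP, §4.1]), and regarding algebras as modules with constant carrier is folklore. We prove what we need about all of these. No result of [GP] is assumed.

## 2. Definitions and statement

As in [GP], categories and enriched categories may be large. We use choice, and a larger universe in which to collect them. A functor is *lex* if it sends finite limit cones to limit cones; its codomain need not be finitely complete. The letters $\mathbb A,\mathbb B$ denote small finitely complete categories.

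### Enriched categories

The bicategory $\mathcal W=\mathbf{LexProf}$ has the small finitely complete categories as objects. The hom-category $\mathcal W(\mathbb A,\mathbb B)$ consists of the functors $\mathbb A^{\rm op}\times\mathbb B\to\mathbf{Set}$ that are lex in the second variable. Identities and composites are those of profunctors:
$$I(a,a')=\mathbb A(a,a'),\qquad (U\otimes W)(a,c)=\int^b U(b,c)\times W(a,b).$$
The composite is lex in $c$ because $W(a,-)$ is a filtered colimit of representables. A 2-cell $U\otimes W\to V$ is a family of maps $U(b,c)\times W(a,b)\to V(a,c)$, natural in $a,c$ and dinatural in $b$.

A *$\mathcal W$-category* $\mathcal C$ has objects $X$, each with an *extent* $\mathbb A_X$, and homs $\mathcal C(X,Y)\in\mathcal W(\mathbb A_X,\mathbb A_Y)$. It has an associative composition $\mathcal C(Y,Z)\otimes\mathcal C(X,Y)\to\mathcal C(X,Z)$ with units $\iota_X:I\to\mathcal C(X,X)$. With the usual $\mathcal W$-functors, which preserve extents, and $\mathcal W$-transformations, these form a 2-category $\mathcal W\text{-}\mathbf{CAT}$. A one-object $\mathcal W$-category of extent $\mathbb A$ is a monoid in $\mathcal W(\mathbb A,\mathbb A)$.

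A 2-cell $u:W\to\mathcal C(X,Y)$ exhibits $Y$ as the *tensor* $W\cdot X$ if, for all $Z$ and all $U\in\mathcal W(\mathbb A_Y,\mathbb A_Z)$, composing with $u$ gives a bijection
$$\{U\to\mathcal C(Y,Z)\}\longrightarrow\{U\otimes W\to\mathcal C(X,Z)\}.\tag{1}$$
We call $W$ *absolute* if every $\mathcal W$-functor preserves all tensors by $W$. We call $\mathcal C$ *absolute-tensored* if it has all tensors by absolute 1-cells.

A $\mathcal W$-functor $\mathcal C\to\overline{\mathcal C}$ is a *free completion under absolute tensors* if $\overline{\mathcal C}$ is absolute-tensored and restriction
$$\mathcal W\text{-}\mathbf{CAT}(\overline{\mathcal C},\mathcal D)\to\mathcal W\text{-}\mathbf{CAT}(\mathcal C,\mathcal D)$$
is an equivalence for every absolute-tensored $\mathcal D$.

### Atlases and sieves

An *atlas* on a locally small category $K$ is a class $\mathcal X$ of lex functors $X:\mathbb A_X\to K$, called *charts*, such that every object of $K$ is a value of some chart. Categories with an atlas form a 2-category $\mathbf{Atl}$. Its 1-cells are the functors $H$ such that $HX$ is a chart whenever $X$ is, and its 2-cells are all natural transformations.

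Let $\Gamma(K,\mathcal X)$ be the $\mathcal W$-category whose objects are the charts, with
$$\Gamma(K,\mathcal X)(X,Y)(i,j)=K(Xi,Yj).$$
Composition is that of $K$, and the unit at $X$ is the action of $X$ on arrows. Letting $\Gamma H$ act by $X\mapsto HX$ and $f\mapsto Hf$, and giving $\Gamma\alpha$ the components $\alpha_{Xi}$, we obtain a 2-functor $\Gamma:\mathbf{Atl}\to\mathcal W\text{-}\mathbf{CAT}$.

Write $\langle\mathcal X\rangle$ for the atlas of all functors isomorphic to some $XF$, with $X\in\mathcal X$ and $F:\mathbb B\to\mathbb A_X$ lex. An atlas is a *sieve* if $\mathcal X=\langle\mathcal X\rangle$; thus $\langle\mathcal X\rangle$ is the least sieve containing $\mathcal X$. The full sub-2-category of $\mathbf{Atl}$ on the sieves is the 2-category $\mathbf{PARFL}$ of "partially finitely complete categories" in [GP].

### Monads and theories

Let $\mathcal A$ be lfp, let $\mathcal A_f$ be a skeleton of its finitely presentable objects, and put $\mathbb A=\mathcal A_f^{\rm op}$. *Finitary* means preserving filtered colimits. We use two textbook facts [GU; AR, Theorems 1.46 and 2.26].

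- **(F1)** The functor $N:\mathcal A\to\mathbf{Lex}(\mathbb A,\mathbf{Set})$, $A\mapsto\mathcal A(-,A)$, is an equivalence.
- **(F2)** Every object of $\mathcal A$ is a filtered colimit of objects of $\mathcal A_f$. Restriction is an equivalence from the category $\mathbf{End}_f(\mathcal A)$ of finitary endofunctors to $[\mathcal A_f,\mathcal A]$.

A *Lawvere $\mathcal A$-theory* is an identity-on-objects lex functor $J:\mathbb A\to L$. Theories and functors under $\mathbb A$ form a category $\mathbf{Law}(\mathcal A)$. The category $\mathbf{Mod}(L)$ of *models* is the full subcategory of $[L,\mathbf{Set}]$ on the functors whose restriction along $J$ is lex.

Garner and Power identify a theory with the map $J:(\mathbb A,\langle 1_{\mathbb A}\rangle)\to(L,\langle J\rangle)$ of $\mathbf{PARFL}$, or with its image under $\Gamma$, and call this a *Lawvere $\mathcal W$-category*. Their definition asks that $J$ preserve and reflect the sieves, which says exactly that the sieve on $L$ is $\langle J\rangle$.

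For a finitary endofunctor $T$ and $i,j\in\mathcal A_f$, put
$$\widehat T(i,j)=\mathcal A(j,Ti).$$
If $(T,\eta,\mu)$ is a monad, let $L_T$ be the category with these hom-sets in which the composite of $f:j\to Ti$ and $g:k\to Tj$ is $\mu_i\circ Tf\circ g$. Let $J_T:\mathbb A\to L_T$ send $\varphi:j\to i$ to $\eta_i\circ\varphi$. Monad maps act by postcomposition. This is the construction of [NP].

**Theorem** (Garner–Power). *Let $\mathcal A$ be locally finitely presentable.*

1. *The assignment $T\mapsto\widehat T$ is an equivalence from the category $\mathbf{Mnd}_f(\mathcal A)$ of finitary monads to the category of one-object $\mathcal W$-categories of extent $\mathbb A$. The assignment $T\mapsto J_T$ is an equivalence $\mathbf{Mnd}_f(\mathcal A)\to\mathbf{Law}(\mathcal A)$.*

2. *The second equivalence is obtained from the first by free completion. That is, the unit of $\widehat T$ and the Lawvere $\mathcal W$-category of $J_T$ are the rows of a commutative square, natural in $T$,*
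$$\begin{array}{ccc}\widehat{1_{\mathcal A}}&\longrightarrow&\widehat T\\ \downarrow&&\downarrow\\ \Gamma(\mathbb A,\langle 1_{\mathbb A}\rangle)&\xrightarrow{\ \Gamma J_T\ }&\Gamma(L_T,\langle J_T\rangle)\end{array}$$
*whose vertical arrows are free completions under absolute tensors.*

3. *There are equivalences $\mathbf{Alg}(T)\to\mathbf{Mod}(L_T)$, natural in $T$. Hence the equivalence of monads and theories commutes with the two semantics functors to $\mathbf{CAT}$ up to pseudonatural equivalence.*

This is Theorem 8.1 of [GP] together with their Proposition 8.2. Their formulation also identifies $\mathbf{PARFL}$ with the absolute-tensored $\mathcal W$-categories (their Theorem 6.4). We prove that too, in Proposition 4.

## 3. Every enriched category comes from an atlas

**Lemma 1.**

*(a) Every $\mathcal W$-category $\mathcal C$ is isomorphic to $\Gamma(|\mathcal C|,\{\iota_X\}_{X\in\mathcal C})$, for a category $|\mathcal C|$ whose objects are the pairs $(X,i)$ with $i\in\mathbb A_X$, and charts $\iota_X:i\mapsto(X,i)$. We call this category with its atlas the* collage *of $\mathcal C$.*

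*(b) If $(K,\mathcal X)$ is a collage, the following functor is an isomorphism:*
$$\Gamma:\mathbf{Atl}\big((K,\mathcal X),(E,\mathcal Y)\big)\to\mathcal W\text{-}\mathbf{CAT}\big(\Gamma(K,\mathcal X),\Gamma(E,\mathcal Y)\big).$$

*(c) If $\mathcal Y$ is a sieve, this functor is an equivalence for every $(K,\mathcal X)$.*

*Proof.* (a) Let the arrows $(X,i)\to(Y,j)$ be the elements of $\mathcal C(X,Y)(i,j)$, composed as in $\mathcal C$. The axioms of $\mathcal C$ say that this composition is associative and that
$$\iota_Y(\psi)\circ f=\mathcal C(X,Y)(1,\psi)(f),\qquad f\circ\iota_X(\varphi)=\mathcal C(X,Y)(\varphi,1)(f).\tag{2}$$
So the elements $\iota_X(1_i)$ are identities. By (2) and naturality of the unit, $\iota_X(\psi)\circ\iota_X(\varphi)=\iota_X(\psi\varphi)$, so $\iota_X$ is a functor $\mathbb A_X\to|\mathcal C|$.

Now (2) says that $\mathcal C(X,Y)=|\mathcal C|(\iota_X-,\iota_Y-)$. This is lex in the second variable for every $X$, and representables jointly reflect limits, so $\iota_Y$ is lex. Extents are nonempty, so distinct objects $X$ give distinct charts.

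(b) A $\mathcal W$-functor $\mathcal C\to\Gamma(E,\mathcal Y)$ consists of charts $H_X:\mathbb A_X\to E$ and maps $H:\mathcal C(X,Y)(i,j)\to E(H_Xi,H_Yj)$. These maps must preserve composition, satisfy $H(\iota_X\varphi)=H_X\varphi$, and be natural in $i,j$. By (2), the third condition follows from the first two. So the data are exactly a functor $H:|\mathcal C|\to E$ for which each $H\iota_X$ is a chart.

By Yoneda, the component at $X$ of a $\mathcal W$-transformation $H\Rightarrow G$ is a family $\alpha_{X,i}:H(X,i)\to G(X,i)$ natural in $i$. The $\mathcal W$-naturality axiom reads $\alpha_{Y,j}\circ Hf=Gf\circ\alpha_{X,i}$ for all $f:(X,i)\to(Y,j)$. This is ordinary naturality on $|\mathcal C|$, and it includes naturality in $i$.

(c) Put $\mathcal C=\Gamma(K,\mathcal X)$. The functor $e:|\mathcal C|\to K$, $(X,i)\mapsto Xi$, is the identity on hom-sets and is surjective on objects. So $H\mapsto He$ is an equivalence $[K,E]\to[|\mathcal C|,E]$.

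Since $e\iota_X=X$, the functor $H$ preserves charts if and only if $He$ does. Since $\mathcal Y$ is a sieve, preserving charts is invariant under isomorphism of functors. The equivalence therefore restricts to the chart-preserving functors. Under (b), $He$ corresponds to $\Gamma H$. ∎

## 4. Absolute tensors and the free completion

In this section $\mathbb A$ and $\mathbb B$ are arbitrary objects of $\mathcal W$. Let $P=[\mathbb A^{\rm op},\mathbf{Set}]$, with Yoneda embedding $y:\mathbb A\to P$. For $W\in\mathcal W(\mathbb A,\mathbb B)$ write $W_b=W(-,b)\in P$.

The next lemma says that tensors are ordinary weighted colimits.

**Lemma 2.** *Let $X:\mathbb A\to K$ and $Y:\mathbb B\to K$ be charts. A 2-cell $u:W\to K(X-,Y-)$ exhibits $Y$ as $W\cdot X$ in $\Gamma(K,\mathcal X)$ if and only if the map*
$$K(Yb,k)\to P\big(W_b,K(X-,k)\big),\qquad g\mapsto\big(w\mapsto g\circ u(w)\big)\tag{3}$$
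*is bijective for all $b\in\mathbb B$ and $k\in K$.*

*Proof.* For a chart $Z$, put $R(b,c)=P(W_b,K(X-,Zc))$. This is lex in $c$, so $R\in\mathcal W(\mathbb B,\mathbb A_Z)$. Currying identifies 2-cells $U\otimes W\to K(X-,Z-)$ with 2-cells $U\to R$. It turns (1) into composition with the 2-cell $K(Y-,Z-)\to R$ whose components are the maps (3) at $k=Zc$. By Yoneda, (1) is bijective for all $U$ if and only if this 2-cell is invertible. Finally, every $k$ has the form $Zc$. ∎

For a lex functor $F:\mathbb B\to\mathbb A$, define $F_*\in\mathcal W(\mathbb A,\mathbb B)$ by $F_*(a,b)=\mathbb A(a,Fb)$.

**Lemma 3.** *A tensor $F_*\cdot X$ in $\Gamma(K,\mathcal X)$ is the same thing as a chart $Y$ with an isomorphism $XF\cong Y$. A 1-cell $W$ is absolute if and only if $W\cong F_*$ for some lex $F$.*

*Proof.* By Yoneda, 2-cells $u:F_*\to K(X-,Y-)$ correspond to natural transformations $\upsilon:XF\Rightarrow Y$, and (3) becomes precomposition with $\upsilon_b$. So $u$ exhibits a tensor exactly when $\upsilon$ is invertible. By Lemma 1(a,b), we may take any $\mathcal W$-functor to be of the form $\Gamma H$. It replaces $\upsilon$ by $H\upsilon$, which is again invertible. Hence $F_*$ is absolute.

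Conversely, let $W\in\mathcal W(\mathbb A,\mathbb B)$ be absolute. On both $P$ and $\mathbf{Set}$, take all lex functors from small finitely complete categories as charts. These form atlases, because each object $k$ is a value of the lex functor $n\mapsto k^n$ on the opposite of the category of finite cardinals.

Both $y$ and $b\mapsto W_b$ are charts of $P$. The Yoneda isomorphism $u:W(a,b)\cong P(ya,W_b)$ exhibits the second as $W\cdot y$, since (3) is then composition with the isomorphism $k\cong P(y-,k)$.

Fix $b$ and let $H=P(W_b,-):P\to\mathbf{Set}$. This functor preserves limits, hence charts, and $\Gamma H$ preserves the tensor just described. Apply injectivity of (3) to the image tensor, with $k=\{0,1\}$. It says that a function $P(W_b,W_b)\to\{0,1\}$ is determined by its values on the composites
$$W_b\xrightarrow{\,s\,}ya\xrightarrow{\,r\,}W_b.$$
So every endomorphism of $W_b$ is such a composite. In particular $1=rs$ for some $a,r,s$.

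Then $s$ is an equaliser of $1,sr:ya\rightrightarrows ya$. Since $\mathbb A$ has equalisers, and $y$ is fully faithful and preserves them, $W_b$ is representable. This holds for every $b$, so $b\mapsto W_b$ is isomorphic to $yF$ for a functor $F:\mathbb B\to\mathbb A$. As $y$ reflects limits, $F$ is lex, and $W\cong F_*$. ∎

**Proposition 4.** *The 2-functor $\Gamma$ restricts to a biequivalence from $\mathbf{PARFL}$ to the absolute-tensored $\mathcal W$-categories. For every atlas $\mathcal X$ on $K$, the inclusion*
$$\Gamma(K,\mathcal X)\to\Gamma(K,\langle\mathcal X\rangle)$$
*is a free completion under absolute tensors.*

*Proof.* By Lemma 3, $\Gamma(E,\mathcal Y)$ is absolute-tensored if and only if each $Y\in\langle\mathcal Y\rangle$ admits an isomorphism $\rho_Y:Y\cong Y'$ with $Y'\in\mathcal Y$. This holds when $\mathcal Y$ is a sieve.

Whenever it holds, the inclusion $\Gamma(E,\mathcal Y)\to\Gamma(E,\langle\mathcal Y\rangle)$ is an equivalence. A pseudo-inverse sends $Y$ to $Y'$ and conjugates arrows by $\rho$, and the $\rho_Y$ are the components of both required $\mathcal W$-natural isomorphisms. By Lemma 1(a), every absolute-tensored $\mathcal D$ is therefore equivalent to some $\Gamma(E,\mathcal Y)$ with $\mathcal Y$ a sieve. With Lemma 1(c), this proves the first claim.

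For such a $\mathcal D$, Lemma 1(c) identifies restriction along $\Gamma(K,\mathcal X)\to\Gamma(K,\langle\mathcal X\rangle)$, up to equivalence, with the inclusion
$$\mathbf{Atl}\big((K,\langle\mathcal X\rangle),(E,\mathcal Y)\big)\subseteq\mathbf{Atl}\big((K,\mathcal X),(E,\mathcal Y)\big).$$
This is an equality, because a functor carrying $\mathcal X$ into a sieve also carries $\langle\mathcal X\rangle$ into it. ∎

## 5. Proof of the theorem

Now $\mathbb A=\mathcal A_f^{\rm op}$ again.

**Lemma 5.** *The assignment $T\mapsto\widehat T$ is a monoidal equivalence $\mathbf{End}_f(\mathcal A)\to\mathcal W(\mathbb A,\mathbb A)$.*

*Proof.* Since $\mathcal W(\mathbb A,\mathbb A)=[\mathcal A_f,\mathbf{Lex}(\mathbb A,\mathbf{Set})]$, it is an equivalence by (F1) and (F2). Also $\widehat{1_{\mathcal A}}=I$. For finitary $S$, $k\in\mathcal A_f$ and $A\in\mathcal A$, consider the natural map
$$\int^{j\in\mathcal A_f}\mathcal A(k,Sj)\times\mathcal A(j,A)\to\mathcal A(k,SA),\qquad(g,f)\mapsto Sf\circ g.$$
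It is bijective for $A\in\mathcal A_f$ by Yoneda. Both sides preserve filtered colimits in $A$, so it is always bijective. Taking $A=Ti$ gives an isomorphism $\widehat S\otimes\widehat T\cong\widehat{ST}$, natural in $S$ and $T$.

If $S$ or $T$ is the identity, this is the unit constraint of $\mathcal W$. Both resulting maps $\widehat R\otimes\widehat S\otimes\widehat T\to\widehat{RST}$ send $(h,g,f)$ to $RSf\circ Rg\circ h$. So the coherence axioms hold. ∎

**Proof of (1).** Taking monoids in Lemma 5 gives the first equivalence.

The collage of a one-object $\mathcal W$-category of extent $\mathbb A$ has a single chart, which we may regard as the identity on objects. It is thus a Lawvere theory. Every theory $J:\mathbb A\to L$ arises in this way, from $\Gamma(L,\{J\})$. By Lemma 1(b), the $\mathcal W$-functors between such $\mathcal W$-categories are exactly the functors under $\mathbb A$ between their collages. So taking collages is an equivalence onto $\mathbf{Law}(\mathcal A)$.

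By the formula in Lemma 5, the monoid $\widehat T$ has multiplication $(g,f)\mapsto\mu_i\circ Tf\circ g$ and unit $\varphi\mapsto\eta_i\circ\varphi$. Its collage is therefore $(L_T,\{J_T\})$, and the composite equivalence is $T\mapsto J_T$.

**Proof of (2).** We have just seen that $\widehat T\cong\Gamma(L_T,\{J_T\})$, naturally in $T$. In particular, the unit $\widehat{1_{\mathcal A}}\to\widehat T$ is
$$\Gamma J_T:\Gamma(\mathbb A,\{1_{\mathbb A}\})\to\Gamma(L_T,\{J_T\}).$$
Take the vertical arrows to be the free completions of Proposition 4. They are induced by the identity functors of $\mathbb A$ and $L_T$, so the square commutes and is natural in $T$.

**Proof of (3).** The monoidal equivalence of Lemma 5 induces an equivalence from left $T$-modules in $\mathbf{End}_f(\mathcal A)$ to left $\widehat T$-modules in $\mathcal W(\mathbb A,\mathbb A)$. We restrict it to modules with constant carrier. Note that $\mathcal A$ and $\mathbb A$ are connected, since they have terminal objects.

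For $A\in\mathcal A$, the constant endofunctor $\Delta A$ is finitary and $T\circ\Delta A=\Delta(TA)$. By connectedness, $\Delta$ is fully faithful. So the full subcategory of $T$-modules with carrier of the form $\Delta A$ is $\mathbf{Alg}(T)$.

For lex $M:\mathbb A\to\mathbf{Set}$, put $(\Delta M)(i,j)=Mj$. By connectedness, the components of a 2-cell $\widehat T\otimes\Delta M\to\Delta M$ or $\Delta M\to\Delta M'$ do not depend on $i$. A module structure on $\Delta M$ is thus a family of maps $L_T(j,k)\times Mj\to Mk$ satisfying
$$(g'\circ g)\cdot x=g'\cdot(g\cdot x),\qquad (J_T\varphi)\cdot x=(M\varphi)(x).$$
These equations imply the required naturality in $k$ and dinaturality in $j$. Such a structure is exactly an extension of $M$ along $J_T$ to a functor $L_T\to\mathbf{Set}$, and module maps are the natural transformations between extensions. So the full subcategory of $\widehat T$-modules with carrier of the form $\Delta M$ is $\mathbf{Mod}(L_T)$.

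Now $\widehat{\Delta A}=\Delta(NA)$. By (F1), every lex $M$ is isomorphic to some $NA$, and module structures transport along isomorphisms. Hence the equivalence of module categories restricts to an equivalence $\mathbf{Alg}(T)\to\mathbf{Mod}(L_T)$.

Explicitly, it sends $(A,\alpha)$ to the model $j\mapsto\mathcal A(j,A)$ on which $g:k\to Tj$ acts by $x\mapsto\alpha\circ Tx\circ g$, and it acts on morphisms as $N$ does. For a monad map $\tau:S\to T$ and $g:k\to Sj$, we have
$$(\alpha\circ\tau_A)\circ Sx\circ g=\alpha\circ Tx\circ(\tau_j\circ g).$$
So these equivalences are strictly natural in $T$, and in particular they form a pseudonatural equivalence. ∎

**Remark.** The enriched description of semantics in [GP] also follows. Let $\mathcal S$ be $\Gamma$ of $\mathbf{Set}$ with all lex functors as charts. By Lemma 1(c), $\mathbf{Mod}(L_T)$ is equivalent to the category of $\mathcal W$-functors into $\mathcal S$ from either $\widehat T$ or its completion.

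## 6. Comparison with the original proof

Lemma 1 corresponds to Proposition 5.5 and part of Theorem 6.4 of [GP], and Lemma 5 to their §4.1. The other steps are replaced as follows.

| Step | In [GP] | Here |
|---|---|---|
| Finding the absolute tensors | Closed representations (3.7), equations for tensors by a right adjoint (6.1), Street's theorem for right-closed bicategories (6.2), and classification of adjoints in $\mathcal W$ (6.3) | Currying and one hom-functor (Lemmas 2 and 3) |
| Equivalence with theories | Complete, construct an inverse by factorising an enriched functor, and check both composites (8.1) | A one-object collage is already a theory |
| Semantics | Algebras and models as enriched functors (3.7, 3.8, 4.3, 7.3), then a pasting of pseudonatural equivalences (8.1) | Lemma 5 applied to constant modules |
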